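\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[noend,ruled,noline]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\lspav}{\textsc{LS-PAV}}
\newcommand{\pavscore}{\mathrm{pav\text{-}sc}}
\newcommand{\aver}[1]{\mathrm{avs}_{#1}}

\title{Optimal Average Satisfaction of Local Search PAV by a Single Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle
\thispagestyle{plain}

\begin{abstract}
This note gives a short proof of a theorem of Skowron, Lackner, Elkind and
S\'anchez-Fern\'andez: local search on the PAV score gives every $\ell$-cohesive group
an average satisfaction above $\ell-1$, and so achieves Extended Justified Representation
(EJR) in polynomial time. The proof is a single count. Over the $k$ swaps that elect
a common candidate of an underrepresented group, the group gains at least $k-\ell+1$
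quotas of $n/k$, and the other voters lose at most $k-\ell$ quotas.
\end{abstract}

\section{Introduction}

In an approval-based committee election, $n$ voters name the candidates they find
acceptable, and $k$ candidates must be chosen. The axiom of \emph{extended justified
representation (EJR)}, due to Aziz et al.~\cite{jr}, protects large groups that agree
on several candidates. Proportional Approval Voting (PAV) satisfies it~\cite{jr}, but
is NP-hard to compute~\cite{hard}. Polynomial-time rules satisfying EJR were found by
Aziz and Huang~\cite{ah} and by Skowron et al.~\cite{source}; see also their joint
paper~\cite{merged}. The main theorem of~\cite{source} goes beyond EJR: if no swap raises
the PAV score of a committee by $n/k^2$ or more, then every $\ell$-cohesive group has
\emph{average satisfaction} greater than $\ell-1$.

The original proof bounds the effect of each swap by three sums, and then rearranges
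the resulting double sums. The simplest later proof that we know of combines two
lemmas, formulated by Halpern et al.~\cite{halpern}. The first says that adding
a candidate to the committee raises its score by some $g<n/k$. To prove it, one forms
the enlarged committee of size $k+1$, bounds the total marginal contribution of its
members by $n$, subtracts that of the newcomer, and obtains a swap worth at least
$((k+1)g-n)/k$; see Casey~\cite[Proposition~2]{casey}. The second lemma turns the bound
on $g$ into a bound on average satisfaction; see also G\"olz and
Yaghoubizade~\cite[Proposition~D.3]{gy}. The textbook proof for PAV~\cite{book} likewise
works with marginal contributions.

Here we prove the theorem without these lemmas, the enlarged committee, or marginal
contributions. We compare what a group gains over $k$ swaps with what everybody else
loses. The difference is at least one quota $n/k$, and dividing it among the $k$ swaps
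gives the threshold $n/k^2$.

The simplification lies in the steps that are removed; the ideas that remain are known.
Averaging over the candidate to be replaced, with a loss of at most $1$ per voter, goes
back to~\cite{jr}. Our one use of convexity is equivalent to the inequality between
arithmetic and harmonic means used in~\cite{source}. Voter-by-voter totals of swap effects
also occur in work on other guarantees: by Chandak et al.~\cite{chandak} for EJR in
sequential decisions, where the count $k-\ell+1$ appears; by Peters~\cite{peters} for
the core; and by Casey and Elkind~\cite{droop} for the Droop quota, whose longer
calculation contains the ratio $(k-w)/(w+1)$ used below.

\section{Preliminaries}

An \emph{election} consists of voters $N=\{1,\dots,n\}$, a finite set $C$ of candidates,
and an approval set $A_i\subseteq C$ for each voter $i$. Fix an integer $k$ with
$1\le k\le|C|$. A \emph{committee} is a set $W\subseteq C$ of size $k$, and a \emph{swap}
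replaces one of its members by a candidate outside it.

The \emph{satisfaction} of voter $i$ is $|A_i\cap W|$. A voter with satisfaction $w$
has \emph{score} $1+\frac12+\dots+\frac1w$, which is $0$ when $w=0$. The \emph{PAV score}
$\pavscore(W)$ is the sum of the voters' scores, and \emph{PAV} selects the committees
that maximize it.

For $\ell>0$, a group $V\subseteq N$ is \emph{$\ell$-cohesive} if
$|V|\ge\ell\cdot\frac nk$ and at least $\ell$ candidates are approved by all its members.
We call $\frac nk$ a \emph{quota}.

\begin{definition}[S\'anchez-Fern\'andez et al.~\cite{pjr}]
The \emph{average satisfaction} of a non-empty group $V$ is
$\aver{W}(V)=\frac1{|V|}\sum_{i\in V}|A_i\cap W|$.
\end{definition}

\begin{definition}[Aziz et al.~\cite{jr}]
A committee provides \emph{EJR} if, for each positive integer $\ell$, each
$\ell$-cohesive group has a member with satisfaction at least~$\ell$.
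\end{definition}

The two notions are linked by the following observation from~\cite{source}, which we
need only for Corollary~\ref{cor:ejr}.

\begin{lemma}\label{lem:ejr}
If $\aver{W}(V)>\ell-1$ for each positive integer $\ell$ and each $\ell$-cohesive
group $V$, then $W$ provides EJR.
\end{lemma}

\begin{proof}
The largest satisfaction in $V$ is an integer greater than $\ell-1$.
\qed\end{proof}

\section{Analysis of Local Search for PAV}

Algorithm~\ref{alg:ls} is the rule \lspav{} of Skowron et al.~\cite{source}.

\begin{algorithm}[ht]
\DontPrintSemicolon
let $W$ be any committee\;
\While{some swap raises $\pavscore(W)$ by at least $n/k^2$}{
  apply such a swap to $W$\;
}
\Return{$W$}\;
\caption{\lspav}\label{alg:ls}
\end{algorithm}

\begin{theorem}[Skowron et al.~\cite{source}]\label{thm:main}
Let $W$ be any output of \lspav{}. Then $\aver{W}(V)>\ell-1$ for every $\ell>0$
and every $\ell$-cohesive group $V$.
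\end{theorem}

\begin{proof}
Suppose that $\aver{W}(V)\le\ell-1$. The members of $V$ jointly approve at least $\ell$
candidates, so one of these, say $c$, is not in $W$. Try each of the $k$ swaps that bring
$c$ into $W$, and add up the changes in the score of a voter whose satisfaction with $W$
is $w$.
\begin{itemize}
\item If she is outside $V$, she loses at most $1$ in total: only the $w$ swaps that
remove a candidate she approves can hurt her, each by at most $\frac1w$.
(If $w=0$, none can.)
\item If she is in $V$, she gains exactly $\frac{k-w}{w+1}$ in total: since she approves
$c$, those $w$ swaps leave her score unchanged, and each of the other $k-w$ raises it
by $\frac1{w+1}$.
\end{itemize}
The function $\frac{k-w}{w+1}=\frac{k+1}{w+1}-1$ is convex and decreasing for $w\ge0$.
By Jensen's inequality, the average gain in $V$ is therefore at least its value at
$w=\ell-1$, namely $\frac{k-\ell+1}{\ell}$. As $|V|\ge\ell\cdot\frac nk$ (so that
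$\ell\le k$),
\[
V\text{ gains at least }(k-\ell+1)\cdot\frac nk,
\qquad
N\setminus V\text{ loses at most }(k-\ell)\cdot\frac nk.
\]
Thus the $k$ swaps together have a net gain of at least $\frac nk$, and one of them raises
$\pavscore(W)$ by at least $\frac n{k^2}$. Hence \lspav{} cannot have stopped at $W$.
\qed\end{proof}

The count is short because a voter who approves $c$ is never charged for the candidate
that $c$ replaces. Treating a swap as an addition and a removal creates such charges,
which must then be cancelled.

The consequences drawn in~\cite{source} follow as they do there; we include them for
completeness.

\begin{corollary}
Every PAV committee gives each $\ell$-cohesive group an average satisfaction
above $\ell-1$.
\end{corollary}

\begin{proof}
Started at such a committee, \lspav{} returns it unchanged.
\qed\end{proof}

\begin{corollary}\label{cor:ejr}
Every output of \lspav{} provides EJR.
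\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:ejr}.
\qed\end{proof}

For EJR alone, the count does not even need Jensen's inequality. Each member of a group
that violates EJR has $w\le\ell-1$, so she gains at least $\frac1\ell$ in at least
$k-\ell+1$ swaps.

\begin{proposition}
\lspav{} runs in polynomial time.
\end{proposition}

\begin{proof}
The PAV score lies between $0$ and $n(1+\ln k)$ and grows by at least $n/k^2$ in each
iteration, so there are at most $k^2(1+\ln k)$ iterations. Each one examines at most
$k|C|$ swaps. All scores are integer multiples of $1/k!$, so they can be computed and
compared exactly in polynomial time.
\qed\end{proof}

Simple as it is, the count has no slack. In the next example all its estimates hold
with equality.

\begin{example}
Let $\ell\le k$ be a positive integer, and arrange the members of a committee $W$ in
a circle. There are $\ell$ further candidates and $n=k^2$ voters. For each $d\in W$,
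\begin{itemize}
\item $\ell$ voters approve all $\ell$ further candidates and the $\ell-1$ members of
$W$ that follow $d$ on the circle;
\item $k-\ell$ voters approve only $d$.
\end{itemize}
The $\ell k$ voters of the first kind form an $\ell$-cohesive group with average
satisfaction $\ell-1$. In any swap, $\ell(k-\ell+1)$ of them gain $\frac1\ell$ each,
$k-\ell$ voters of the second kind lose $1$ each, and no other score changes. So every
swap raises the PAV score by exactly $1=n/k^2$, and Theorem~\ref{thm:main} fails for
every larger threshold.
\end{example}

Finally, no rule can improve on the bound $\ell-1$ by a constant. This is also shown
in~\cite{source}; we use the cyclic profiles introduced there, with explicit parameters.

\begin{proposition}
For every positive integer $\ell$ and every $\gamma>0$, there are an election and a
committee size $k$ such that each committee leaves some $\ell$-cohesive group with
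average satisfaction below $\ell-1+\gamma$.
\end{proposition}

\begin{proof}
Choose an integer $t\ge3$ with $\frac2t<\gamma$, and put $k=t\ell-1$ and $n=tk$.
Seat the voters on a circle and cover it by $t$ arcs of $k+1$ voters each, with
consecutive arcs sharing an endpoint. For each arc, introduce $\ell$ candidates approved
by exactly the voters of that arc. Since $\ell\cdot\frac nk=k+1$, every arc is
$\ell$-cohesive.

There are $k+1$ candidates, so a committee omits exactly one. In the arc of that
candidate, the two endpoints have satisfaction $2\ell-1$ and all other voters have
satisfaction $\ell-1$. The average is $\ell-1+\frac{2\ell}{k+1}=\ell-1+\frac2t$.
\qed\end{proof}

\end{document}
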